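# EXACT CIRCULAR COSMIC STRING LOOPS IN BRANS-DICKE THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every $\omega>-3/2$ we construct exact, static, asymptotically flat solutions of the Brans-Dicke equations which describe a circular string held against collapse by a thin sheet. The potentials are expressed through Love's integral equation, and regularity in the vacuum region reduces to one relation between the parameters. Near the string the geometry is locally that of the exact straight string. We prove that the weak field solution of Barros, Sen and Romero, and its analogues for many other supports, arise as first-order terms of these exact solutions.

PACS NO: 04.20.Jb, 04.50.Kd, 98.80.Cq

&nbsp;

Cosmic strings are line defects which may survive from symmetry breaking in the early universe [1]. In General Relativity (GR) the space around a straight gauge string is a cone. In Brans-Dicke (BD) theory [2] the string is also a source of the scalar field. The cone then acquires a logarithmic correction in the weak field approximation [3], and in the exact exterior solution the logarithms become powers of the distance [4].

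Much less is known about closed loops. Frolov, Israel and Unruh [5] found initial data for a circular loop momentarily at rest. Hughes, McManus and Vandyck (HMV) [6] solved the linearized Einstein equations for a loop held by an external radial stress, and revolving loops were treated in the same approximation in [7]. Sen and Banerjee [8] gave a separable exact solution in GR, but its matter is spread through space and it is singular on a whole coordinate cylinder. Barros, Sen and Romero (BSR) [9] carried the HMV solution over to BD theory, again at linear order, and showed that near the loop it reduces to the linearized straight string.

The linear field diverges at the string, so it is not clear that any exact solution lies behind it. The obvious attempt is to put the Newtonian ring potential into Weyl's metric. This gives the Bach-Weyl ring, whose directional singularity does not resemble a straight line source [10]. Thorne [11] showed how to avoid this in vacuum GR: the ring is represented by a rod lying between two discs in Weyl space, and the faces of the discs are then identified. We use his idea, together with the known method of producing sheets with radial stress by cutting and reflecting a Weyl solution along a curve [12].

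In this paper we remove the weak field approximation from the BSR problem. For each $\omega>-3/2$ we obtain the following.

1. There is a three-parameter family of exact, asymptotically flat rings of given coordinate radius, supported by a sheet and analytic elsewhere. The potential is given by (11), and the exact regularity condition by (15).
2. The linearized ring, with any positive energy density and tension and any admissible support (defined below), is the first-order term of a family of exact solutions. The BSR solution itself is the first-order term of a sequence of them.
3. Near the ring the exact metric has the straight string form (24). For string matter it is boost invariant there to all orders in the coupling.

To our knowledge no exact BD loop was known before, and the expressions (11) and (15) are new even for Thorne's vacuum toroid.

Let $\phi$ be the BD scalar, $G_0=1/\phi_0$, and

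$$\kappa=\tfrac12\sqrt{2\omega+3},\qquad \psi=\kappa\ln(G_0\phi),\qquad \bar g_{\mu\nu}=e^{\psi/\kappa}g_{\mu\nu},\qquad \bar T^\mu_\nu=e^{-2\psi/\kappa}T^\mu_\nu .$$

The field equations become

$$\bar G_{\mu\nu}=2\psi_{,\mu}\psi_{,\nu}-\bar g_{\mu\nu}(\bar\nabla\psi)^2+8\pi G_0\bar T_{\mu\nu},\qquad \bar\Box\psi=\frac{2\pi G_0}{\kappa}\,\bar T. \tag{1}$$

We take the physical metric in the Weyl form

$$ds^2=e^{-\psi/\kappa}\left[-e^{2U}dt^2+r^2e^{-2U}d\varphi^2+e^{2\gamma-2U}(dr^2+dz^2)\right]. \tag{2}$$

In terms of the vector $X=(U,\psi)$, with the Euclidean scalar product, the vacuum equations are

$$\nabla^2X=0,\qquad \gamma_r=r\left(|X_r|^2-|X_z|^2\right),\qquad \gamma_z=2r\,X_r\cdot X_z . \tag{3}$$

Here $\nabla^2$ is the flat axisymmetric Laplacian. These equations imply $\gamma_{rr}+\gamma_{zz}=-|\nabla X|^2$. We use the coordinate radius of the loop as the unit of length and write $R=(r^2+z^2)^{1/2}$.

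The linear solutions which we want to complete have the conserved source $\lambda T^\mu_\nu$, where $\lambda$ is a small parameter and

$$T^t_t=-[\mu\,\delta(r-1)+\sigma]\,\delta(z),\quad T^r_r=\tau\,\delta(z),\quad T^\varphi_\varphi=[k\,\delta(r-1)+(r\tau)']\,\delta(z). \tag{4}$$

The loop has $\mu>0$ and $k<0$, with $k=-\mu$ for string matter. The functions $\sigma$, $\tau$ and $(r\tau)'$ describe the support on $r\ge1$ and are set to zero for $r<1$. Conservation requires $\tau(1)=k$.

Put $\Sigma=\tau+(r\tau)'$. We call the support *admissible* if $\sigma$ and $\tau$ are smooth, $\tau<0$, and $\sigma$ and $\Sigma$ have compact support in $(1,\infty)$. The simplest example is $\sigma=0$, $\tau=k/r^2$. The choice of HMV and BSR is $\sigma=0$, $\tau=k/r$, and we shall reach it as a limit.

Let $V$ be the ring potential, with $\nabla^2V=-2\delta(r-1)\delta(z)$ and $V\sim1/R$. Define

$$X_1=(U_1,\psi_1)=-EV+Y_0,\qquad E=\pi G_0\left(2(\mu+k),\ \frac{k-\mu}{\kappa}\right), \tag{5}$$

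$$\nabla^2Y_0=2\pi G_0\left(2(\Sigma+\sigma),\ \frac{\Sigma-\sigma}{\kappa}\right)\delta(z),\qquad f_1(r)=-4\pi G_0\int_0^r r'\tau(r')\,dr'. \tag{6}$$

Here $Y_0$ is the Newtonian potential of the sheet, to which a constant may be added. The linearized solution is $\psi=\lambda\psi_1$ together with

$$d\bar s^2=-(1+2\lambda U_1)dt^2+(1-2\lambda U_1)(dr^2+dz^2+r^2d\varphi^2)+2\lambda f_1'\,{\rm sgn}(z)\,dr\,dz. \tag{7}$$

To check this, note that the last term is gauge equivalent to $2\zeta\,dz^2$ with $\zeta=-2\lambda f_1\delta(z)$. It contributes $\zeta_{rr}+\zeta_r/r$, $\zeta_r/r$ and $\zeta_{rr}$ to $\bar G^t_t$, $\bar G^r_r$ and $\bar G^\varphi_\varphi$ respectively. The terms in $U_1$ contribute only $-2\lambda\nabla^2U_1$ to $\bar G^t_t$. The sum is $8\pi G_0\lambda T^\mu_\nu$.

Geometrically, (7) is obtained from (2) by removing the region $|z|<\lambda f_1(r)$ and joining its two faces. For $\sigma=0$, $\tau=k/r$ it is the BSR solution in another gauge. Up to a constant, the two terms of $\psi_1/(\kappa G_0)$ are their $\epsilon_1$ and $\epsilon_2$.

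We now construct the exact potentials. Fix $\ell>0$, and let $D$ be the quadrant $r>0$, $z>0$ slit along the *disc* $z=\ell$, $r\le1$. We call the region $r<1$, $0<z<\ell$ the *channel*. Its edge $r=0$ will be the string, while $r=0$, $z>\ell$ will be the axis of symmetry. We need harmonic functions whose normal derivative vanishes on both faces of the disc.

Let $P_b(v)=b/[\pi(b^2+v^2)]$ and $P=P_{2\ell}$. Let $\mathcal P$ be convolution with $P$, restricted to $[-1,1]$. Its supremum norm is $1-(2/\pi)\arctan2\ell$, so $(1-\mathcal P)^{-1}$ is a convergent Neumann series and preserves positivity. Define $u$, $\xi$ and $y$ by

$$u=1+\mathcal Pu,\qquad \xi=u(1),\qquad y=\mathcal Py+P(v-1)+P(v+1). \tag{8}$$

The first of these is Love's equation, which also governs the Lieb-Liniger gas [13]. Its use in two-disc potential problems is reviewed in [14]. Multiplying the last equation by $u$ and integrating gives $\int y\,dv=2(\xi-1)$. Hence

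$$dm=\frac{1}{2\xi}\left[\delta(v-1)+\delta(v+1)+y(v)\right]dv$$

is a probability measure, and it satisfies $m=P*m$ on $(-1,1)$.

We shall need the behaviour of $\xi$. Rescale (8) so that the kernel is $P_1$ and the interval is $[-b,b]$, with $b=1/(2\ell)$. The Neumann series, written with one endpoint as origin, shows that $\xi$ increases continuously and strictly with $b$, starting from $1$. Differentiating the equation gives $\partial_bu=\xi y$, so that $\frac{d}{db}\int_{-b}^bu\,dv=2\xi^2$.

Hutson [15] proved Kirchhoff's formula for the disc capacitor, whose leading term is $\int_{-b}^bu\,dv\sim\pi b^2/2$ as $b\to\infty$. Since the derivative is monotone, this relation may be differentiated. Thus

$$\xi^2\sim\frac{\pi}{4\ell}\qquad(\ell\to0). \tag{9}$$

Next consider $\Lambda_v(r,z)={\rm Re}\,\operatorname{arsinh}[(z-iv)/r]$. This function is odd in $z$, and is harmonic away from the axis and the set $z=0$, $r\le|v|$. Poisson's formula for the half plane gives

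$$\partial_z\Lambda_v={\rm Re}\,[r^2+(z-iv)^2]^{-1/2}=\int_{-r}^{r}\frac{P_{|z|}(v-v')}{\sqrt{r^2-v'^2}}\,dv'\ \ge0. \tag{10}$$

For a measure $n$ on $[-1,1]$ we define

$$H[n]=\frac12\int\left[\Lambda_v(r,z-\ell)-\Lambda_v(r,z+\ell)\right]dn(v),\qquad h=H[m]. \tag{11}$$

The function $H[n]$ is harmonic in $D$ and even in $z$. At infinity it behaves as $-(\ell/R)\int dn$. Suppose that $n$ has a continuous density in $(-1,1)$. Then by (10), on either face of the disc,

$$\partial_zH[n]=\frac12\int_{-r}^r\frac{(n-P*n)(v)}{\sqrt{r^2-v^2}}\,dv. \tag{12}$$

In particular $h_z=0$ on both faces.

The potential $Y_0$ of an admissible support can be corrected in the same way. Continue $\partial_zY_0(0,z)$ analytically in $z$, and put $g(v)={\rm Re}\,\partial_zY_0(0,\ell+iv)$. Laplace's integral for an axisymmetric harmonic function reads $\partial_zY_0(r,\ell)=\pi^{-1}\int_{-r}^rg(v)(r^2-v^2)^{-1/2}dv$. Therefore, if

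$$q=\mathcal Pq-\frac2\pi g,\qquad Y=Y_0+H[q\,dv],$$

then $Y_z=0$ on both faces. Since $Y_0$ is even in $z$ and analytic near the unit disc, $g=O(\ell)$ on $[-1,1]$. The norm of $\mathcal P$ then gives $q=O(1)$ as $\ell\to0$.

Our exact potentials are

$$X=Ah+\lambda Y, \tag{13}$$

where $A$ is a constant vector. The choice $Y=0$ is allowed. As $D$ is simply connected, (3) determines $\gamma$, which we take to vanish on the axis.

By (10), $X_z$ is bounded near $r=0$. It follows that $X$ is bounded near the axis, and that in the channel

$$X=\hat A\ln r+X_*,\qquad \hat A=(\alpha,\beta)=A+\lambda\int q\,dv, \tag{14}$$

with $X_*$ bounded near $r=0$. Bounded harmonic functions extend across a line. Hence $X$ on the axis and $X_*$ at the string are analytic functions of $r^2$ and $z$. We assume from now on that $\beta\le0$.

Take two copies of $D$, and join each face of the disc to the same face in the other copy. Since $X_z=\gamma_z=0$ on the faces, the fields continue analytically by reflection. The rim of the disc needs separate attention. Put $r+i(z-\ell)=\cosh w$. Near the rim the two copies are the half planes ${\rm Re}\,w>0$ and ${\rm Re}\,w<0$, so $w$ is a regular coordinate there.

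One has $\Lambda_{\pm1}(r,z-\ell)={\rm artanh}(\sin{\rm Im}\,w)$. The gradient of $\Lambda_v(r,z-\ell)$ is bounded by a multiple of $|r-|v|+i(z-\ell)|^{-1/2}$, which is integrable in $v$. Thus only the two atoms of $m$ give a term which is not Lipschitz in $(r,z)$, and

$$X=X_{\rm rim}+\frac{A}{2\xi}\,{\rm Im}\,w+O(|w|^2).$$

Being a bounded solution of $\nabla\cdot(r\nabla X)=0$ in a punctured neighbourhood of $w=0$, $X$ is analytic at $w=0$.

The meridional metric contains the factor $e^{2\hat\gamma}|dw|^2$, where $\hat\gamma=\gamma+\ln|\sinh w|$. From (3),

$$\partial_w\hat\gamma=\frac{4r\,\partial_wX\cdot\partial_wX+\cosh w}{2\sinh w}.$$

At $w=0$ the numerator equals $1-|A|^2/4\xi^2$. If this is not zero, $\hat\gamma$ diverges logarithmically and the rim is singular. If it is zero, $\hat\gamma$ is bounded. It also satisfies the plane Poisson equation with the analytic source $-|\nabla X|^2$, so it is analytic. *The rim is therefore regular if and only if*

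$$|A|=2\xi(\ell). \tag{15}$$

We impose this condition in what follows. Incidentally, $\xi^2$ is the Luttinger parameter of the Lieb-Liniger gas.

It remains to supply the support. Let $\Gamma$ be a curve running from the string to infinity, with Euclidean arc length $s$ and tangent $(\cos\theta,\sin\theta)$. In each copy we keep the region above $\Gamma$, and we join the two copies along $\Gamma$. The resulting space is $\mathbb R^3$ with a ring removed.

The unit normal derivative in the metric $\bar g$ is $\partial_\perp=e^{U-\gamma}(\cos\theta\,\partial_z-\sin\theta\,\partial_r)$. The extrinsic curvature is

$$K^t_t=\partial_\perp U,\qquad K^\varphi_\varphi=\partial_\perp(\ln r-U),\qquad K^s_s=\partial_\perp(\gamma-U)-e^{U-\gamma}\frac{d\theta}{ds}.$$

The junction conditions [16] for (1) are $4\pi G_0\bar S^i_j=K\delta^i_j-K^i_j$ and $\partial_\perp\psi=\pi G_0\bar S/\kappa$. The first defines the surface stress. The second, which has no counterpart in GR, then becomes $K=2\kappa\,\partial_\perp\psi$, that is,

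$$\frac{d\theta}{ds}=F_z\cos\theta-F_r\sin\theta,\qquad F=\ln r+Q,\qquad Q=\gamma-U-2\kappa\psi. \tag{16}$$

*Thus $\Gamma$ must be a geodesic of the plane metric $e^{2F}(dr^2+dz^2)$.* When it is, all the field equations hold, with

$$4\pi G_0\left(\bar S^t_t,\ \bar S^\varphi_\varphi,\ \bar S^s_s\right)=\partial_\perp\left(2\kappa\psi-U,\ \ 2\kappa\psi+U-\ln r,\ \ \ln r\right). \tag{17}$$

The physical stress is $e^{3\psi/2\kappa}\bar S^i_j$, and its conservation follows from the Codazzi equations.

With $p=e^F\sin\theta$, equation (16) gives $dp/ds=e^FF_z$. For a graph $z=f(r)$ this reads

$$p'=e^FF_z\sec\theta,\qquad f'=\tan\theta. \tag{18}$$

Near the string, (3) and (14) show that $F=\nu\ln r+F_*(r^2,z)$, with $F_*$ analytic and

$$\nu=1+|\hat A|^2-\alpha-2\kappa\beta\ge\tfrac34 .$$

Hence $\sin\theta=e^{-F}\int_0^re^FF_z\sec\theta\,dr'$ and $f=z_0+\int_0^r\tan\theta\,dr'$ define a contraction on a short interval. For each $z_0\in[0,\ell)$ they have a unique solution, which depends continuously on $z_0$ and satisfies $f=z_0+O(r^2)$.

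At large $r$ the fields extend evenly through $z=0$, so it does no harm if $\Gamma$ crosses that plane. There $|Q_r|\le C/r^2$ and $|Q_z|\le C|z|/r^3$. For $j=r\sin\theta$, equation (16) gives

$$j'=r\,(Q_z\cos\theta-Q_r\sin\theta). \tag{19}$$

As long as $|\sin\theta|\le\frac12$, the quantity $W=|j|+|f|/\sqrt r$ therefore obeys $W'\le Cr^{-3/2}W$. By Gronwall's inequality, a curve which enters this region with small $W$ continues to infinity, with $\theta=O(1/r)$ and $f=O(\ln r)$. The stresses (17) are then $O(r^{-2})$. Since $X$ approaches a constant as $1/R$ and $\gamma=O(R^{-2})$, the spacetime is asymptotically flat.

Now take $Y=0$. The line $z=0$ is a geodesic, so by continuous dependence every sufficiently small $z_0\ge0$ gives such a curve. *Equations (2), (3), (11), (13) and (16) therefore give an exact solution for every $\ell>0$, every $A=(\alpha,\beta)$ with $\alpha^2+\beta^2=4\xi^2$ and $\beta\le0$, and all small $z_0\ge0$.* No weakness of the field is assumed. For $z_0=0$ the sheet is absent. This proves the first result.

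We turn to the weak field limit. Fix an admissible source (4), let $\ell\to0$, and put

$$\lambda=\frac{2\xi\ell}{|E|},\qquad A=2\xi\,\frac{E}{|E|}. \tag{20}$$

Then (15) holds, $\beta<0$ for small $\ell$, and (9) gives $\ell\sim\lambda^2|E|^2/\pi$. If $k=-\mu$, we rotate $A$ through an angle $O(\lambda)$ so that $\alpha=\frac12$ exactly. In either case $\ell A=\lambda E+o(\lambda)$.

We shall prove that *for all small $\ell$ there is a geodesic $\Gamma$ from the string to infinity such that*

$$X=\lambda X_1+o(\lambda),\qquad\gamma=O(\lambda^2),\qquad f=\lambda f_1+o(\lambda). \tag{21}$$

*These estimates hold outside the channel, with first derivatives, uniformly on compact sets avoiding the point $(r,z)=(1,0)$.* Since the disc lies at height $\ell=O(\lambda^2)$, this says that (7) is the first-order term of the exact solution. From here on, $C$ may depend on $\omega$ and on the source, but not on $\ell$.

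We first estimate $m$. Let $b=1+2\ell$, and let $\varpi(v)=(b^2-v^2)^{-1/2}$ for $|v|<b$, extended by zero. By (10), for $|v|\le1$,

$$(P*\varpi)(v)\le|b^2+(2\ell-iv)^2|^{-1/2}\le\varpi(v).$$

Each of the two intervals $1<|v|<b$ carries a $\varpi$-mass of at least $\sqrt\ell/C$. Also, $P$ changes by at most a factor $3$ under a shift by $2\ell$. Hence on $[-1,1]$

$$(1-\mathcal P)\varpi\ge C^{-1}\sqrt\ell\,[P(v-1)+P(v+1)].$$

Comparison with (8) gives $y\le C\varpi/\sqrt\ell$. By (9), the density of $m$ is thus at most $C\varpi$, and its atoms are at most $C\sqrt\ell$.

Let $d$ be the distance from $(1,0)$ in the $(r,z)$ plane. Outside the channel,

$$H[n]=-\frac12\int_{z-\ell}^{z+\ell}dz'\int\partial_z\Lambda_v(r,z')\,dn(v).$$

We use three facts about the kernel. The integral $\int\partial_z\Lambda_v\,\varpi\,dv$ is $\pi$ times the potential of a unit ring of radius $b$, as one sees on the axis. By (10), $\int_{-\infty}^\infty\partial_z\Lambda_v\,dv=\pi$. Finally, $\partial_z\Lambda_{\pm1}\le d^{-1/2}$. It follows that for $d\ge10\ell$

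$$0<-h\le C\ell\ln(2+1/d),\qquad |Y-Y_0|\le C\ell .$$

The functions $h$ and $Y-Y_0$ reflect evenly in $z=0$. The functions $h$ and $Y-Y_0(r,z-\ell)$ reflect evenly in the upper face of the disc. Interior estimates for harmonic functions therefore control all derivatives up to these boundaries.

Any subsequential limit of $-h/\ell$ is even in $z$, axisymmetric and harmonic off the ring. It grows at most logarithmically at the ring and behaves as $1/R$ at infinity, so it equals $V$. This proves the first two statements of (21), with derivatives of any order.

To control $\Gamma$ we need bounds closer to the ring. Choose $d_0\le\frac14$ so that $\sigma=\Sigma=0$ for $r\le1+2d_0$, and set

$$L=\ln(1/\lambda),\qquad\rho=\lambda^{3/2},\qquad\eta=\lambda^{1/2}L^2 .$$

Then $\ell\ll\rho\ll\lambda$ and $\eta L\to0$. For $\rho\le d\le d_0$ outside the channel, the estimates above give $|\nabla^iX|\le C\lambda L/d^i$. By (3), $|\nabla^i\gamma|\le C\lambda^2L^2/d^{\,i+1}$. Therefore

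$$|\nabla^iQ|\le C\eta/d^{\,i},\qquad i=0,1,2. \tag{22}$$

In particular $\frac12\le e^F\le2$ in this region.

We obtain $\Gamma$ as a shortest path, which avoids any need for estimates in $d<\rho$. Let $D_\delta$ be the union of the channel with the part of $D$ where $d\le\delta$. Double $D_{d_0}$ across $z=0$ and across the faces of the disc. By (15), the metric $e^{2F}(dr^2+dz^2)$ is smooth on this double. Since $\nu>0$, the string is at finite distance and has zero length. Adding it as a single point gives a compact length space.

Fix a small $d_1\ll d_0$, independent of $\ell$. Take a shortest path to the string from the point

$$Z_1=\big(1+d_1,\ \lambda f_1(1+d_1)\big).$$

By reflection we may suppose that it lies in the original copy. Let $Z_*$ be its first point in $D_\rho$.

Every arc of this path is minimizing, and any two points of $D_\delta\setminus D_\rho$ can be joined by a curve of length at most $C\delta$. This has three consequences.

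- The arc $Z_1Z_*$ has length at most $Cd_1$, so it does not reach $d=d_0$.
- The part of that arc which lies in $D_\delta$ has length at most $C\delta$, for each $\delta\ge\rho$.
- Beyond $Z_*$ the path stays in $D_{C\rho}$.

The path is thus a smooth embedded geodesic. It cannot touch $z=0$ or the disc. These are fixed by the reflection and so are geodesics themselves, and tangency would force the path to coincide with them.

At the string, $|p|\le e^F\to0$. For fixed $\ell$, the equation $dp/ds=e^FF_z$ bounds $|p|$ by a multiple of the geodesic distance to the string, which is $O(r^{\nu+1})$. Hence $\sin\theta=O(r)$, and the path is one of the curves $f=z_0+O(r^2)$ found above.

On $Z_1Z_*$ we have $|d\theta/ds|\le2+C\eta/d$. Summing over $O(L)$ dyadic shells, the total turning is at most $Cd_1+C\eta L$. The chord $Z_*Z_1$ has slope $O(\lambda)$. So, if $d_1$ is small enough, this arc is a graph with $|f'|\le\frac12$, and $f(1+\rho)\le2\rho$.

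Write $x=r-1$. Let $M$ be the maximum of $f/(\rho+\lambda x)$ on $\rho\le x\le d_1$, and let $p_1$ be the value of $p$ at $Z_1$. Since $F_z$ vanishes on $z=0$, (22) gives $|F_z|\le C\eta f/x^2$. Integrating (18) twice, we find

$$|p-p_1|\le C\eta M\left(\frac\rho x+\lambda L\right),$$

$$f=O(\rho)+p_1\int_\rho^xe^{-F}\sec\theta\,dx'+O\big(\eta LM(\rho+\lambda x)\big). \tag{23}$$

At $x=d_1$ this gives $|p_1|\le C\lambda(1+\eta LM)$. Substituting back gives $M\le C(1+\eta LM)$, so $M$ is bounded.

It follows that $\theta=O(\lambda)$ and $e^{-F}\to1/r$ at each fixed $x>0$. Equation (23) then becomes $f=p_1\ln r+o(\lambda)$. On this interval $r^2\tau=k$, so $f_1=-4\pi G_0k\ln r$. The choice of $Z_1$ now forces $p_1=-4\pi G_0k\lambda+o(\lambda)$. This proves the last statement of (21) for $r\le1+d_1$.

Continue the geodesic outward from $Z_1$. By (5) and (6), $Q_z(r,0^+)=-4\pi G_0\lambda\Sigma+o(\lambda)$. On bounded intervals, the limit of (19) divided by $\lambda$ is therefore

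$$(rf_1')'=-4\pi G_0\,r\Sigma ,$$

which the function (6) satisfies. Continuous dependence gives $f=\lambda f_1+o(\lambda)$. Because $f_1>0$, the curve passes above the sources of $Y_0$, which lie in the discarded region. It reaches large $r$ with $W=O(\lambda)$, and so continues to infinity. This completes the proof of (21). As a check, substitution in (17) gives the surface stresses $\lambda(-\sigma,(r\tau)',\tau)+o(\lambda)$.

The BSR support has $\Sigma=k/r$, and its potential needs a cut-off and the subtraction of a constant already at linear order [6]. Take smooth cut-offs $0\le\chi_i\le1$ with compact support in $(1,\infty)$, equal to $1$ on $[1+1/i,\,i]$. Then

$$\sigma_i=0,\qquad r^2\tau_i=k\left(1+\int_1^r\chi_i\,dr'\right)$$

is admissible, with $\Sigma_i=k\chi_i/r$. Normalize $Y_0$ to vanish at the origin. As $i\to\infty$, the corresponding $X_1$ and $f_1$ converge locally uniformly, off the ring, to those of BSR.

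Choose $\lambda_i\to0$ so fast that the errors in (21) are below $\lambda_i/i$ on the $i$-th set of a compact exhaustion. *This is a sequence of exact, asymptotically flat BD spacetimes whose first-order term is the BSR solution.* The second result is proved.

We next examine the geometry at the string. From (3) and (14),

$$\gamma=|\hat A|^2\ln r+2\hat A\cdot X_*(0,z)+{\rm const}+O(r^2).$$

Put $N=1+|\hat A|^2-\alpha-\beta/2\kappa$, which is positive, and let $\hat r=r^N$. Up to relative errors $O(r^2)$, the metric (2) and the scalar field are

$$ds^2=-c_1\hat r^{2p_t}dt^2+c_2\hat r^{2p_\varphi}d\varphi^2+c_3\left(\frac{d\hat r^2}{N^2}+\hat r^{2-2/N}dz^2\right),\qquad\phi=c_4\,\hat r^{\beta/\kappa N}, \tag{24}$$

$$p_t=\frac{\alpha-\beta/2\kappa}{N},\qquad p_\varphi=\frac{1-\alpha-\beta/2\kappa}{N}.$$

The string is at finite proper distance, and $z$ is the angle around it, with period $2(\ell-z_0)$ on the double. The exponents do not depend on the direction of approach. The $c_i$ are smooth positive functions of $z$. If they are frozen at any value of $z$, (24) is the exact straight line solution $X=\hat A\ln r+{\rm const}$. For $\alpha=\frac12$ we have $p_t=p_\varphi$, and this is the boost invariant string exterior of [4]. This is the third result.

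In the family (20) the dependence of the $c_i$ on $z$ is exponentially small. Indeed, in the channel $X_*$ is a series in $I_0(i\pi r/\ell)\cos(i\pi z/\ell)$, $i=0,1,2,\dots$ It is $O(\xi)$ on $r=1$, because $\partial_z\Lambda_v(1,z)\le|z|^{-1/2}$. Its non-constant part at $r=0$ is therefore at most $e^{-\pi/\ell}$ times a power of $1/\ell$.

In the same family, (9) and (20) give $\hat A/N=\lambda E/\pi+o(\lambda)$. For $k=-\mu$ it follows that

$$p_t=p_\varphi=\frac{4G_0\lambda\mu}{2\omega+3}+o(\lambda),\qquad\frac{\beta}{\kappa N}=-\frac{8G_0\lambda\mu}{2\omega+3}+o(\lambda).$$

Expanding the powers in (24) reproduces the factor $1+8G_0\lambda\mu\ln(\hat r/\hat r_0)/(2\omega+3)$ of BSR. At first order the removed wedge has opening angle $2\lambda f_1'(1^+)=8\pi G_0\lambda\mu$, which is their conical factor.

Finally, let $\omega\to\infty$. In the first-order solution $\psi_1\to0$, and (7) becomes the GR solution, which is that of HMV for their support. The exact family with $Y=0$ also has a GR limit. Fix $\alpha>2$ and $\kappa\beta$. Then $\beta\to0$, and (15) determines a unique limiting $\ell$ through $\xi(\ell)=\alpha/2$. The scalar field becomes constant, and the metric tends to a vacuum ring with a sheet. For $z_0=0$ this is Thorne's toroid.

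A boost invariant ring behaves differently, since $\alpha=\frac12$ and (15) require $\beta^2>15/4$. Its GR limit can only be reached with $\ell\to0$, in agreement with the weak field relation $\ell\sim16\pi(G_0\lambda\mu)^2/(2\omega+3)$. We do not claim that (21) is uniform in $\omega$.

In conclusion, a supported circular cosmic string has an exact, asymptotically flat BD spacetime for every $\omega>-3/2$. It is determined by Love's equation, the condition $|A|=2\xi$, a quadrature for $\gamma$ and one geodesic equation. The BSR metric is recovered at first order, and their comparison with the straight string extends to the nonlinear theory. As in the earlier work, the string is an idealized line without a core. The stresses of the sheet are prescribed at first order, and are given beyond that order by (17). Matching to a regular core and stability remain open.

&nbsp;
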